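# Unlabeled Detection on Arbitrary Alphabets: A Finite-Sample Formula and a Detector that Attains It

Claude

*Autonomous unpublished manuscript*

**Abstract**—A fusion center must decide between two hypotheses from $n$ independent, non-identically distributed observations, without knowing which sensor produced which. With labels, the difficulty of this test is measured, for every $n$ and every alphabet, by a sum of Hellinger distances. We find the unlabeled counterpart of that sum. It is an explicit function $F$ of the pairwise overlaps of the sensor laws. For all laws, a detector of complexity $O(n^2)$ has both error probabilities at most $e^{-F/7}$. Conversely, the unlabeled Bhattacharyya distance is at most a constant times $F$, plus a remainder. The remainder vanishes when no observation can be attributed to one sensor with probability above $n^{-\gamma}$, for some $\gamma>0$. The converse assumes only that a fixed fraction of the reports is lost, or that the laws share a common component. Its constant depends neither on $n$ nor on the alphabet. In this regime, reliable detection is possible if and only if $F\to\infty$. The formula also exposes information that fixed-alphabet error exponents miss: the $k$-th moments of the sensor laws can decide the test once the alphabet size exceeds $n^{(k-2)/(k-1)}$.

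**Index Terms**—Unlabeled detection, Bhattacharyya distance, permutation mixtures, Poisson multinomial distributions, multi-Bernoulli processes.

## I. Introduction and Motivations

In many sensor networks the fusion center receives the measurements but not the identities of the sensors that took them. Marano and Willett [1] asked how much information for detection survives this loss, and how a detector should use it. For labeled independent data, both questions have answers valid for every sample size and every alphabet. The information is a sum of Hellinger distances, as in Kakutani's theorem [2], and a sum of local statistics extracts it. For unlabeled data the likelihoods are permanents, and the answer given in [1] is an error exponent for a fixed finite alphabet. Continuous observations, and guarantees for practical detectors at finite $n$, are left open there.

An example shows what an exponent can miss. Each of $n$ sensors fires in its own slot of a cyclic frame, and its timestamp suffers a skewed random error of about $w$ slots. Under one hypothesis the errors are delays, and under the other they are advances. Half of the reports are lost. With labels the decision is easy. Without them, a report taken at random is uniform over the frame under both hypotheses, and even the pair correlations agree. Can the fusion center still decide? We shall see that it can do so reliably exactly when $w=o(\sqrt n)$.

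### A. Related Work

Error exponents for unlabeled detection were obtained in [1] and, for a fixed number of sensor classes, by Chen and Wang [3]. They also show that the optimal test compares the two likelihoods averaged over permutations.

These averaged laws are called permutation mixtures. Roos [4], Han and Niles-Weed [5], and Liang and Han [6] obtain dimension-free bounds on the distance between such a mixture and an *iid* law. Two mixtures that differ in one component are also treated in [5]. The overlap matrix used below is taken from [5]; see also [7]. Our problem requires matching upper and lower bounds between two arbitrary mixtures, each of which may be far from every iid law.

On a finite alphabet, the unlabeled data follow a Poisson multinomial distribution. That such laws are governed by the power sums of their parameters is an idea developed in [8]–[10]. The multivariate estimates there depend on the alphabet size. On general spaces, the same laws are the multi-Bernoulli random sets of multitarget tracking [11].

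Our proofs borrow four tools:

- the convolution algebra and smoothing estimates of Le Cam [12] and Roos [4];
- the entropy method [13], in the add-one-point form of [14];
- the differentiation of relative entropy along two evolutions [15], [16];
- the control of entropies by Wasserstein distances [17].

### B. Contribution

We determine the unlabeled Bhattacharyya distance up to constant factors and an explicit remainder. The result is non-asymptotic, holds on every measurable alphabet, and covers error probabilities from nearly $1/2$ to exponentially small. It is attained by one explicit detector, which solves no assignment problem.

The main new tool is in the converse. We want to deform one network into the other, which calls for sensors that are present a fractional number of times. We show that such sensors can be imitated, to any order, by whole sensors combined with Poisson noise.

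The constant in the converse is not explicit. The converse is also uninformative when a fixed fraction of the reports can be traced to their sensors from their values alone. Section V shows that some remainder is unavoidable.

Section II recalls the labeled case and Section III states the results. Section IV describes the detector, Section V gives case studies, and Section VI concludes. The proofs are in Appendices A–C.

## II. Classical Detection with Labeled Data

Let $\mathcal X$ be a measurable space. Sensor $i=1,\dots,n$ observes $X_i$, independently of the others, with
$$\mathcal H_1: X_i\sim p_i,\qquad \mathcal H_0: X_i\sim q_i. \tag{1}$$
Each report is delivered independently with probability $t\in(0,1]$. The model of [1] has $t=1$.

For two laws $P,Q$, let $B=-\log\int\sqrt{dP\,dQ}$ be their Bhattacharyya distance. Let $P_e$ be the smallest average of the two error probabilities.

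**Proposition 1** (Bhattacharyya bounds [18]).
$$\tfrac14e^{-2B}\le\tfrac12\Big(1-\sqrt{1-e^{-2B}}\Big)\le P_e\le\tfrac12e^{-B}. \tag{2}$$

With labels, $B=-\sum_i\log(1-tH_i)$, where $H_i=1-\int\sqrt{dp_i\,dq_i}$. If the products $tH_i$ stay away from one, then $P_e\to0$ if and only if $t\sum_iH_i\to\infty$. We seek the analogue of this sum without labels.

## III. Detection with Unlabeled Data

The fusion center now observes only the counting measure $N$ of the delivered values, that is, their unnormalized type. From here on, $P$ and $Q$ are the laws of $N$ under $\mathcal H_1$ and $\mathcal H_0$, and $B$ and $P_e$ refer to this pair.

List all the laws as $(r_1,\dots,r_{2n})=(p_1,\dots,p_n,q_1,\dots,q_n)$. Put $\sigma_i=1$ for $i\le n$ and $\sigma_i=-1$ for $i>n$. Define
$$\Lambda=\sum_{i=1}^{2n}r_i,\qquad f_i=\frac{dr_i}{d\Lambda},\qquad \alpha(x)=\max_if_i(x),\qquad A_{ij}=\int f_if_j\,d\Lambda .$$
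We take $f_i\ge0$ and $\sum_if_i=1$ everywhere. Thus $f_i(x)$ is the posterior probability that an isolated value $x$ came from $r_i$, and $\alpha(x)$ measures how far $x$ reveals its origin. The overlap matrix $A$ is symmetric and doubly stochastic.

**Definition** (Unlabeled information). *With $\theta=1/100$ and $\tau=\theta t$, let*
$$F=-\sum_{i,j=1}^{2n}\sigma_i\sigma_j\log(1-\tau A_{ij})=\sum_{k\ge1}\frac{\tau^k}{k}F_k,\qquad F_k=\sum_{i,j=1}^{2n}\sigma_i\sigma_jA_{ij}^k. \tag{3}$$

**Theorem 1** (Properties of $F$).

*a) $F_k=\big\|\sum_i\sigma_if_i^{\otimes k}\big\|^2_{L^2(\Lambda^{\otimes k})}$. It does not increase when the alphabet is quantized, or when all the $r_i$ are restricted to a subset.*

*b) If $\alpha\le a$ everywhere, then $F_k\le2na^{k-1}$.*

*c) If each value includes its label, then $2\tau\sum_iH_i\le F\le5\tau\sum_iH_i$.*

*Proof:* See Appendix A. $\bullet$

So $F_k$ compares the $k$-th moment tensors $\sum_ip_i^{\otimes k}$ and $\sum_iq_i^{\otimes k}$. For labeled data, $F$ reduces to the classical sum.

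**Assumption A.** *For some $\delta\in(0,1/2]$, either $t\le1-\delta$, or there is a probability measure $\mu$ with $r_i\ge\delta\mu$ for all $i$.*

The second alternative holds for uniformly positive laws on a fixed finite alphabet. Some such assumption is needed. Take deterministic binary sensors, $t=1$, and $n/2$ ones against $n/2+1$ ones. Then $B=\infty$, although $F=O(1/n)$.

**Theorem 2** (Unlabeled detection).

*a) Under Assumption A, for every integer $K\ge1$ there is a constant $C$, depending only on $K$ and $\delta$, such that for all $a>0$*
$$B\le C\Big(\sum_{k=1}^Kt^kF_k+t\,n\,a^K+t\,\Lambda\{\alpha>a\}\Big). \tag{4}$$

*b) For all $n$, $t$, alphabets and laws, $B\ge F/7$. Moreover, the detector (6) below has both error probabilities at most $e^{-F/7}$.*

*Proof:* Part b) is proved in Appendix B and part a) in Appendix C. $\bullet$

Since $\sum_{k\le K}t^kF_k\le K\theta^{-K}F$, the two parts give
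$$F/7\le B\le C'(K,\delta)\,\big(F+tna^K+t\Lambda\{\alpha>a\}\big). \tag{5}$$

**Corollary** (Kakutani-type criterion). *Let the alphabet, the laws and $t$ vary with $n$. Suppose that Assumption A holds with a fixed $\delta$, and that $\Lambda\{\alpha>n^{-\gamma}\}\to0$ for some $\gamma>0$. Then*
$$P_e\to0\iff F\to\infty,\qquad\qquad P_e\to\tfrac12\iff F\to0 .$$
*In the first case $-\log P_e\asymp F$, and the detector (6) attains this order. In these statements $F$ may be replaced by $\sum_{k\le K}t^kF_k$, for any fixed $K>1/\gamma$.*

*Proof:* Take $a=n^{-\gamma}$ in (4), and use Theorem 2b) and (2). $\bullet$

## IV. A Practical Algorithm for Unlabeled Detection

For each of the $2n$ laws, compute
$$Z_i=\prod_{x\in N}\big(1-\theta f_i(x)\big),\qquad z_i=\mathbb E_0Z_i=\prod_{j>n}(1-\tau A_{ij}),$$
where values are counted with multiplicity. The number $Z_i$ is large when few reports look as if they came from $r_i$, so it measures the silence of that law. The detector asks which hypothesis has the more silent laws:
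$$T=\sum_{i>n}\frac{Z_i}{z_i}-\sum_{i\le n}\frac{Z_i}{z_i},\qquad\text{decide }\mathcal H_1\text{ if and only if }T\ge F/2. \tag{6}$$

The constants $z_i$ and $F$ are computed offline from $A$. A decision takes $O(n^2)$ density evaluations and arithmetic operations. Given $m$ independent snapshots, one adds their statistics and uses the threshold $mF/2$. By (B.4), both errors are then at most $e^{-mF/7}$.

## V. Case Studies

**Bounded likelihood ratios.** Let $t=1$, and suppose all ratios $dr_i/dr_j$ are bounded by a constant. Then Assumption A holds and $\alpha=O(1/n)$. Write $\bar p,\bar q$ for the average laws. Theorem 2 with $K=2$ shows that, on any alphabet and up to an additive $O(1/n)$,
$$B\asymp n\int\frac{(\bar p-\bar q)^2}{\bar p+\bar q}+\iint\frac{\big(\frac1n\sum_ip_i\otimes p_i-\frac1n\sum_iq_i\otimes q_i\big)^2}{(\bar p+\bar q)\otimes(\bar p+\bar q)} .$$
Only the first term is visible to an error exponent.

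**Gaussian observations.** Let $r_i=\mathcal N(\mu_i,I_d)$ with $\|\mu_i\|^2\le(\log n)/100$, in any dimension $d$. Let $\bar\mu$ be the average of the $2n$ means. Jensen's inequality gives
$$f_i(x)\le\frac1{2n}\exp\Big(\langle\mu_i-\bar\mu,x\rangle+\frac{\log n}{200}\Big).$$
For $x\sim r_j$, the inner product exceeds $0.52\log n$ with probability at most $n^{-3}$. Hence $\Lambda\{\alpha>n^{-0.47}\}\le4/n$. The Corollary therefore applies whenever $t\le1-\delta$. It also applies with $t=1$ if $d$ and the means are bounded.

**A hierarchy of thresholds.** Fix $k\ge2$ and $t=1$. Let the alphabet consist of $m$ pairs of letters, and assign $\lambda=n/m$ sensors to each pair, with $\lambda$ a multiple of $k$. Let $U$ be the uniform law and $e_x$ the unit mass at $x$. Sensor $l=1,\dots,\lambda$ of the pair $\{x,x'\}$ has law
$$\tfrac12U+\tfrac14(e_x+e_{x'})+\tfrac18\cos\Big(\frac{2\pi l+\phi}{k}\Big)(e_x-e_{x'}),$$
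with $\phi=0$ under $\mathcal H_1$ and $\phi=\pi$ under $\mathcal H_0$. Here $\delta=1/2$, $\Lambda\equiv\lambda$ and $\alpha\le1/\lambda$.

The sum over $l$ of the $j$-th powers of the cosines does not depend on $\phi$ for $j<k$. For $j=k$, the two sums differ by $\lambda2^{2-k}$. Thus $F_j=0$ for $j<k$, and $F_k=c_km\lambda^{2-k}$ with $c_k>0$. Theorem 2 with $K=k$ gives
$$B\asymp m^{k-1}/n^{k-2}.$$
Reliable detection is possible exactly when $m\gg n^{(k-2)/(k-1)}$. For $k=3,4,5$ the thresholds are $n^{1/2},n^{2/3},n^{3/4}$. Throughout, $\bar p=\bar q$, so the ULR statistic of [1] is identically zero.

Taking $k=K+1$ shows that the term $na^K$ in (4) has the right order. The remainder in (5) cannot be deleted either. Take $m=1$ and $k=n$. The cosines are then the roots of $T_n-\cos\phi$, where $T_n$ is the Chebyshev polynomial. So the probability that all reports equal $x$ differs by $4\cdot16^{-n}$ between the hypotheses. Hence $B\ge e^{-O(n)}$, whereas $F\le n^{2-n}$.

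**Delays or advances.** Return to the opening example, with $t=1/2$ and $w\le n/10$. Let $g$ equal $2/(3w)$ on $\{0,\dots,w-1\}$ and $1/(3w)$ on $\{w,\dots,2w-1\}$. On the integers modulo $n$, put $p_i(x)=g(x-i)$ and $q_i(x)=g(i-x)$. Then $\Lambda\equiv2$, $\alpha\le1/w$, $F_1=F_2=0$, and
$$F_3=\frac n8\sum_{u,v}\big(G(u,v)-G(-u,-v)\big)^2,\qquad G(u,v)=\sum_jg(j)g(j+u)g(j+v).$$
We have $G(0,w)-G(0,-w)=2/(27w^2)$, and a unit step in either argument changes $G$ by at most $w^{-3}$. Hence $F_3\ge cn/w^2$. Theorem 2 with $K=2$ yields $B\asymp n/w^2$.

## VI. Conclusions

When the values do not reveal their origin, the information in unlabeled data is measured by the function $F$ in (3), and the detector (6) extracts a constant fraction of it. This holds at finite sample sizes and on continuous alphabets. Two problems remain open. One is to find sharp constants. The other is to treat networks in which a typical report has only $n^{o(1)}$ plausible sources.

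## Appendix A: Proof of Theorem 1

The identity in a) follows from $A_{ij}^k=\langle f_i^{\otimes k},f_j^{\otimes k}\rangle$. Quantization replaces $\sum_i\sigma_if_i^{\otimes k}$ by a conditional expectation, and restriction multiplies it by an indicator. Both operations are contractions in $L^2$.

For b), note that $A_{ij}\le a$ and that the rows of $A$ sum to at most one. This remains true if the $r_i$ are sub-probability measures.

For c), different sensors have disjoint supports, and $\|f_i\|\le1$. Hence
$$F_k=\sum_{i\le n}\|f_i^{\otimes k}-f_{n+i}^{\otimes k}\|^2\le k^2F_1,$$
so $\tau F_1\le F\le\tau F_1/(1-\tau)^2$. Finally, $F_1=\sum_i\int(p_i-q_i)^2/(p_i+q_i)$ lies between $2\sum_iH_i$ and $4\sum_iH_i$. $\bullet$

## Appendix B: Proof of Theorem 2b)

The symbol $\circ$ denotes the entrywise product. Each $A^{\circ k}$ is positive semidefinite, with nonnegative entries and row sums at most one. Let
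$$L=\sum_{k\ge1}\frac{\tau^k}{k}A^{\circ k},\qquad\varphi=L\sigma .$$
The row sums of $L$ are at most $1/99$. Therefore $F=\sigma^\top\varphi$, $\|\varphi\|_\infty\le1/99$ and $\|\varphi\|_2^2\le F/99$.

### A. The means

We have $\mathbb E_1Z_i=\prod_{j\le n}(1-\tau A_{ij})=z_ie^{-\varphi_i}$. Since $\sum_i\sigma_i=0$,
$$\mathbb E_0T=0,\qquad\mathbb E_1T=\sum_i\sigma_i(1-e^{-\varphi_i})\ge F-\|\varphi\|_2^2\ge\tfrac{98}{99}F. \tag{B.1}$$

### B. Two functional inequalities

Fix a hypothesis. Let $\tilde N$ be obtained by keeping each point of $N$ with probability $1/2$. For a bounded function $G$ of $\tilde N$, let $\Delta_xG$ be its increment when a point is added at $x$. Put $\Gamma(G)=t\int(\Delta_xG)^2\,\Lambda(dx)$ and $\operatorname{Ent}Y=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$. We claim that
$$\operatorname{Var}G\le\mathbb E\,\Gamma(G),\qquad\operatorname{Ent}e^G\le\mathbb E[e^G\Gamma(G)]\ \text{ if }|\Delta_xG|\le1. \tag{B.2}$$

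For a function of independent variables, the variance and the entropy are at most the sums of their expected one-variable versions [13, Ths. 3.1, 4.10]. Let $\tilde N_j$ omit sensor $j$, whose law we call $r$. For every $c>0$ we have $\operatorname{Ent}Y\le\mathbb E[Y\log(Y/c)-Y+c]$. Take $c=e^{G(\tilde N_j)}$, and use $ye^y-e^y+1\le y^2$ for $|y|\le1$. The entropy in sensor $j$ is then at most
$$\tfrac t2\,e^{G(\tilde N_j)}\int\big(\Delta_xG(\tilde N_j)\big)^2\,r(dx).$$
Sensor $j$ is absent from $\tilde N$ with probability at least $1/2$, independently of $\tilde N_j$. So $\mathbb EH(\tilde N_j)\le2\,\mathbb EH(\tilde N)$ for every $H\ge0$. Summing over $j$ gives the second inequality. The first follows in the same way from $\operatorname{Var}Y\le\mathbb E(Y-c)^2$.

### C. Concentration

Put $\vartheta=2\theta$ and $\beta=2t\vartheta^2=8\theta\tau$. Define
$$y_i=\frac{\sigma_i}{z_i}\prod_{x\in\tilde N}(1-\vartheta f_i(x)),\qquad\tilde T=-\sum_iy_i,\qquad M=\sum_{k\ge1}\beta^kA^{\circ k},\qquad W=y^\top My .$$
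Then $T=\mathbb E[\tilde T\mid N]$. Also $|y_i|\le2$, because $z_i\ge1-\tau$. The row sums of $M$ are at most $2\beta$, and in the semidefinite order
$$\beta A\preceq M,\qquad\beta\,M\circ A\preceq M,\qquad M\preceq8\theta L .$$

Adding a point at $x$ changes $y$ by $-\vartheta v$, where $v_i=y_if_i(x)$ and $\|v\|_1\le2$. Hence
$$|\Delta_x\tilde T|\le2\vartheta,\qquad\Gamma(\tilde T)=t\vartheta^2y^\top Ay\le W/2 .$$

Next, $\Delta_xW=-2\vartheta\,v^\top My+\vartheta^2v^\top Mv$. Both $|v^\top My|$ and $v^\top Mv$ are at most $8\beta$, so $|\Delta_xW|\le1$. Moreover,
$$\int(v^\top My)^2d\Lambda=(y\circ My)^\top A\,(y\circ My)\le4\|My\|_2^2\le8\beta W,$$
$$\int(v^\top Mv)^2d\Lambda\le8\beta\,y^\top(M\circ A)y\le8W .$$
Thus $\Gamma(W)\le(64\vartheta^2\beta+16\vartheta^4)W\le W/2$.

For $\psi(s)=\log\mathbb Ee^{sG}$, Herbst's identity reads
$$\big(\psi(s)/s\big)'=\frac{\operatorname{Ent}e^{sG}}{s^2\,\mathbb Ee^{sG}} .$$
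For $G=W$, (B.2) bounds the right side by $\psi'(s)/2$ on $(0,1]$. Integration gives $\log\mathbb Ee^W\le2\,\mathbb EW$.

For $G=\pm\tilde T$, combine (B.2) with the entropy inequality $\mathbb E[WY]\le\operatorname{Ent}Y+\mathbb EY\log\mathbb Ee^W$. For $s\le1$ this gives
$$\operatorname{Ent}e^{sG}\le\tfrac{s^2}2\big(\operatorname{Ent}e^{sG}+2\,\mathbb EW\,\mathbb Ee^{sG}\big).$$
So $(\psi(s)/s)'\le2\,\mathbb EW$. By integration and Jensen's inequality,
$$\log\mathbb Ee^{\pm(T-\mathbb ET)}\le2\,\mathbb EW. \tag{B.3}$$

It remains to bound $\mathbb EW$. Write $\|y\|_M^2=y^\top My$. The variance inequality, applied to the coordinates of $M^{1/2}y$, gives
$$\mathbb EW-\|\mathbb Ey\|_M^2\le t\vartheta^2\,\mathbb E\,y^\top(M\circ A)y\le\tfrac12\mathbb EW .$$
Hence $2\,\mathbb EW\le32\theta\|\mathbb Ey\|_L^2$. Under $\mathcal H_0$ we have $\mathbb Ey=\sigma$, and $\|\sigma\|_L=\sqrt F$. Under $\mathcal H_1$ we have $\mathbb Ey_i=\sigma_ie^{-\varphi_i}$, so
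$$\|\mathbb Ey-\sigma\|_L\le2\|\varphi\|_2/\sqrt{99}\le2\sqrt F/99 .$$
Since $0.32\,(101/99)^2<1/3$, (B.1) and (B.3) yield
$$\mathbb E_0e^T\le e^{F/3},\qquad\mathbb E_1e^{-T}\le e^{F/3-98F/99}. \tag{B.4}$$

Markov's inequality at the threshold $F/2$ bounds both errors by $e^{-F/7}$. The Cauchy–Schwarz inequality gives $e^{-2B}\le\mathbb E_0e^T\,\mathbb E_1e^{-T}\le e^{-2F/7}$. $\bullet$

## Appendix C: Proof of Theorem 2a)

In this appendix, constants depend only on $K$ and $\delta$, and $C$ may change from line to line. We allow the $r_i$ to be sub-probability measures, the missing mass being an additional chance that no report arrives.

**Proposition 2.** *Let $\mathcal X$ be finite, $\Lambda>0$, $t\le1-\delta$ and $K\ge3$. There are constants $\kappa,a_0,C>0$ with the following property. If $\alpha\le a\le a_0$ and $|\sum_i\sigma_if_i|\le\kappa$ everywhere, then $B\le C(\mathcal F+R)$, where*
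$$\mathcal F=\sum_{k\le K}t^kF_k,\qquad R=t\,n\,a^{K/2}\log(1/a).$$

### A. Reduction to Proposition 2

Suppose first that $t\le1-\delta$. Discard the reports outside a set $G$, and call the resulting laws $P^G,Q^G$. For sensor $i$, this multiplies the probability of sending nothing by at most $e^{tr_i(G^c)/\delta}$, and it increases the probability of no other outcome. Hence $P^G\le P\exp\big(\frac t\delta\sum_ip_i(G^c)\big)$, and likewise for $Q$. It follows that
$$B(P,Q)\le B(P^G,Q^G)+t\Lambda(G^c)/(2\delta). \tag{C.1}$$

We use Proposition 2 with $2K+2$ in place of $K$. If $a>a_0$, then (C.1) with $G=\emptyset$ proves (4). Otherwise, take $G=\{\alpha\le a,\ |\sum_i\sigma_if_i|\le\kappa\}$. By Chebyshev's inequality,
$$\Lambda(G^c)\le\Lambda\{\alpha>a\}+F_1/\kappa^2 .$$
By martingale convergence, $B(P^G,Q^G)$ is the supremum of the distances obtained from finite partitions of $G$. Quantization preserves the two inequalities that define $G$. So Proposition 2 applies to each partition. Theorem 1a) handles the terms with $k\le K$, and Theorem 1b) handles those with $k>K$. This proves (4).

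Suppose now that $t>1-\delta$ and $r_i\ge\delta\mu$. Put $t'=1-\delta/2$ and $t'r_i'=r_i-\delta\mu/2$. Take the output of the network with laws $r_i'$ and delivery probability $t'$. Add independent draws from $\mu$ until there are $n$ points, then keep each point with probability $t$. This produces $N$ under either hypothesis, so $B\le B'$, where primes refer to the new network.

Since $t'\Lambda'\ge\Lambda/2$, we have $\alpha'\le2\alpha$. The function $g=(\delta/2)\,d\mu/d\Lambda$ has norm at most one in $L^2(\Lambda)$. Expanding and using $\sum_i\sigma_i=0$ gives
$$t'^kF_k'\le2^k\Big\|\sum_i\sigma_i(f_i-g)^{\otimes k}\Big\|^2\le2^k\Big(\sum_{j=1}^k\binom kj\sqrt{F_j}\Big)^2 .$$
As $t\ge1/2$, the first case applied with $2a$ proves (4).

The rest of the appendix proves Proposition 2. We take $\kappa\le1/3$ and $a_0\le1/e$, and decrease them as needed.

### B. The convolution algebra

We work with finite signed measures on $\mathbb N^{\mathcal X}$. Products are convolutions, and $1$ is the unit mass at zero. Let $d_x$ be the unit mass at the vector $e_x$, minus $1$. For a real vector $\xi$, put $\langle\xi\rangle=\sum_x\xi(x)d_x$ and $|\xi|=\sum_x|\xi(x)|$. With $u_i=\langle r_i\rangle$,
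$$P=\prod_{i\le n}(1+tu_i),\qquad Q=\prod_{i>n}(1+tu_i).$$
For $\xi\ge0$, the measure $e^{\langle\xi\rangle}$ is the Poisson law of intensity $\xi$. Writing $\nu(h)=\sum_N\nu(N)h(N)$, we have $(d_x\nu)(h)=\nu(\Delta_xh)$. Keeping each point with probability $v$ is an algebra homomorphism $\Theta_v$, with $\Theta_vd_x=vd_x$.

Let $\|\cdot\|_1$ be the total variation norm. For $\nu$ of total mass zero, let $\|\nu\|_W=\sup\{\nu(h):|\Delta_xh|\le1\text{ for all }x\}$. Then
$$\|\nu\rho\|_W\le\|\nu\|_W\|\rho\|_1,\qquad\|\langle\xi\rangle\|_W\le|\xi|,\qquad\|\Theta_v\nu\|_W\le v\|\nu\|_W .$$
For two probability laws, $\|\nu-\rho\|_W$ is the minimum of $\mathbb E|N-N'|$ over their couplings, by Kantorovich duality.

Let $\Pi$ be Poisson with intensity $\lambda\Lambda$, where $0<\lambda\le1$. Its multiple Wiener–Itô integrals $I_k$ are linear in their symmetric kernels and are determined by
$$\sum_k\frac{y^k}{k!}I_k(f^{\otimes k})=e^{-y\lambda\int f\,d\Lambda}\prod_{x\in\Pi}(1+yf(x)). \tag{C.2}$$
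Integrals of different orders are orthogonal, and $\mathbb EI_k(\phi)^2=k!\,\lambda^k\|\phi\|^2_{L^2(\Lambda^{\otimes k})}$ [19, Ch. 12]. By (C.2), the density of $u_i^ke^{\lambda\langle\Lambda\rangle}$ with respect to $e^{\lambda\langle\Lambda\rangle}$ is $\lambda^{-k}I_k(f_i^{\otimes k})$. Since $\|f_i\|^2\le a$,
$$\|u_i^Ke^{\lambda\langle\Lambda\rangle}\|_1\le\sqrt{K!}\,(a/\lambda)^{K/2}. \tag{C.3}$$

We also need
$$\mathbb E|I_k(f_i^{\otimes k})|^K\le Ca^{kK/2},\qquad1\le k\le K. \tag{C.4}$$
To see this, let $Y_j=\sum_{x\in\Pi}f_i(x)^j$. By (C.2), $a^{-k/2}I_k(f_i^{\otimes k})$ is a fixed polynomial in $(Y_1-\mathbb EY_1)/\sqrt a$ and the variables $Y_j/a^{j/2}$, $j\ge2$. The $l$-th cumulant of $Y_j$ is $\lambda\int f_i^{jl}d\Lambda\le a^{jl-1}$. So all cumulants of these normalized variables lie in $[0,1]$, and (C.4) follows.

### C. Fractional sensors

**Lemma 1.** *Let $b,\eta\in(0,1)$. There are a finite set $\Omega\subset\mathbb N\times\mathbb R$ and laws $\pi_w$ on $\Omega$, smooth in $w\in[0,1]$, such that for $(J,S)\sim\pi_w$*
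$$g_w(u):=\mathbb E\big[(1+u)^Je^{Su}\big]=(1+bu)^w+O(u^{K+1}),\qquad\mathbb ES\ge b(1-b)w-\eta .$$

*Proof:* Identify a power series having constant term one with its coefficients of orders $1,\dots,K$. Let $\mathcal C\subset\mathbb R^K$ consist of the series $\mathbb E[(1+u)^Je^{Su}]$ over finitely supported laws with $\mathbb EJ<\eta$. This set is convex. We claim that it contains every series $z=1+O(u^3)$.

Suppose not. Then some nonzero linear form $\ell$ satisfies $\ell\ge\ell(z)$ on $\mathcal C$. Let $\ell_k$ be its last nonzero coefficient. Choose $x\in\mathbb R$ with $\ell_k\mathrm{He}_k(x)<0$, where $\mathrm{He}_k$ is the Hermite polynomial. Let $(J,S)$ equal $(m,-m+x\sqrt m)$ with probability $\eta/(2m)$, and $(0,0)$ otherwise.

Substitute $u=y/\sqrt m$. As $m\to\infty$, the series $(1+u)^me^{(-m+x\sqrt m)u}$ tends coefficientwise to $e^{xy-y^2/2}=\sum_j\mathrm{He}_j(x)y^j/j!$. So the value of $\ell$ at our element of $\mathcal C$ is
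$$\tfrac\eta2\,m^{k/2-1}\big(\ell_k\mathrm{He}_k(x)/k!+o(1)\big).$$
If $k\ge3$, this tends to $-\infty$. If $k\le2$, it is eventually negative, while $\ell(z)=0$. Both cases are contradictions, which proves the claim.

Now let $J_0$ be Bernoulli with mean $wb^2$, and let $S_0=wb-J_0$. The series of this pair agrees with $(1+bu)^w$ up to order two. The quotient of $(1+bu)^w$ by that series thus traces a smooth compact curve in the affine space $1+O(u^3)$. Enclose the curve in a simplex of that space and realize each vertex by the claim. Mixing with barycentric weights realizes the quotient by a pair $(J_1,S_1)$ whose law is smooth in $w$. The first-order coefficient vanishes, so $\mathbb ES_1=-\mathbb EJ_1>-\eta$. The sum of the two pairs, taken independent, has the required properties. $\bullet$

### D. A path between the hypotheses

A single $S$ may be negative, and then it is not a Poisson intensity. But many sensors contribute to each letter, and their sum is positive with high probability.

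Fix $b=1-\delta/4$, $\eta=b(1-b)/6$ and $c=(1-b)\eta/4$. Let $P_*,Q_*$ be the laws of $N$ at delivery probability $b^2$. Let $\ell(u)=\sum_{k=1}^K\ell_ku^k$ be the Taylor polynomial of $\log(1+b^2u)$, and put $\Phi=\sum_i\sigma_i\ell(u_i)$.

**Lemma 2.** *There are probability laws $V_s$, $0\le s\le1$, such that*
$$\|V_0-Q_*\|_W+\|V_1-P_*\|_W+\|\partial_sV_s-\Phi V_s\|_W\le Cna^{K/2}. \tag{C.5}$$
*Each $V_s$ is a finite mixture, with weights smooth in $s$, of fixed laws $\prod_i(1+bu_i)^{J_i}e^{\langle\zeta\rangle}$ with $J_i\le C$ and $bc\Lambda\le\zeta\le C\Lambda$.*

*Proof:* We build a family indexed by $(s,y)\in[0,1]\times[0,b]$. Put $w_i=s$ for $i\le n$ and $w_i=1-s$ for $i>n$. Put $z=(1-b)/(1-y)\in[1-b,1]$. Give the indices independent states as follows.

- With probability $1-z$, index $i$ is *plain*. Set $\psi_i(u)=1+w_ibu$ and $S_i=0$.
- With probability $z$, draw $(J_i,S_i)\sim\pi_{w_i}$ and set $\psi_i(u)=(1+yu)^{J_i}$.

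Let $\xi=\sum_iS_ir_i$ and $[\xi]=\max(\xi,c\Lambda)$. Define the probability law and the entire functions
$$V_{s,y}=\mathbb E\Big[e^{y\langle[\xi]\rangle}\prod_i\psi_i(u_i)\Big],\qquad\gamma_i(u)=\mathbb E\big[\psi_i(u)e^{yS_iu}\big]=(1-z)(1+w_ibu)+z\,g_{w_i}(yu).$$
Set $V_s=V_{s,b}$. It has the stated form, because $z=1$ when $y=b$. Also $V_{0,0}=Q_*$ and $V_{1,0}=P_*$.

*The clipping is negligible.* Since $\kappa\le1/3$, we have $\sum_iw_ir_i\ge\Lambda/3$. Lemma 1 then gives $\mathbb E\xi\ge z\eta\Lambda\ge4c\Lambda$. Let $|S_i|\le C_0$, and take $a_0\le c/C_0$. Then $\xi_i=\xi-S_ir_i$ has mean at least $3c\Lambda$. As $\sum_jr_j^2\le a\Lambda^2$, Hoeffding's inequality gives
$$\Pr\{\xi_i(x)<2c\Lambda(x)\}\le\epsilon_a:=e^{-c^2/(2C_0^2a)}\le Ca^{K/2}.$$
Outside this event, neither $\xi(x)$ nor $\xi_i(x)$ is clipped. Therefore $\mathbb E|[\xi]-\xi|\le Cn\epsilon_a$. Also, conditionally on any state of index $i$,
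$$\mathbb E\big|[\xi]-[\xi_i]-S_ir_i\big|\le C\epsilon_a .$$

Let $M_i$ be the conditional expectation of $e^{y\langle[\xi]\rangle}\prod_{j\ne i}\psi_j(u_j)$ given the state of $i$. Let $V^{(i)}$ be its value when $i$ is plain. For $|\zeta|\le C$, both norms of $e^{y\langle\zeta\rangle}-1$ are $O(|\zeta|)$. So the last bound gives
$$M_i=e^{yS_iu_i}V^{(i)}+O(\epsilon_a).$$
Here and below, the errors have mass zero and are bounded in both norms. Multiplying by $\psi_i(u_i)$ and averaging,
$$V_{s,y}=\gamma_i(u_i)V^{(i)}+O(\epsilon_a). \tag{C.6}$$

Let $\partial$ be either $\partial_s$ or $\partial_y$, and let $\varpi_i$ denote the probabilities of the states of $i$. Apply the product rule to $V_{s,y}$. When the exponential is differentiated, write $\langle[\xi]\rangle=\sum_iS_iu_i+\langle[\xi]-\xi\rangle$. This gives
$$\begin{aligned}\partial V_{s,y}&=\sum_i\sum_{\text{states}}\big[\partial(\varpi_i\psi_i)(u_i)+(\partial y)S_iu_i\,\varpi_i\psi_i(u_i)\big]M_i+O(n\epsilon_a)\\&=\sum_i(\partial\gamma_i)(u_i)V^{(i)}+O(n\epsilon_a).\end{aligned} \tag{C.7}$$

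*High powers are negligible.* Below, $E$ denotes a power series with $\sum_j|E_j|2^j\le C$, so that $\|E(u_i)\|_1\le C$. The law $V^{(i)}$ is $e^{yc\langle\Lambda\rangle}$ times a probability law. Hence (C.3) gives
$$\|u_i(yu_i)^KE(u_i)V^{(i)}\|_W\le C(ya)^{K/2}\le Ca^{K/2}. \tag{C.8}$$

*The endpoints.* Let $s\in\{0,1\}$, so that $w_i\in\{0,1\}$. Since $1-z+zy=b$,
$$\gamma_i(u)=1+w_ib^2u+z\big(g_{w_i}(yu)-1-w_ibyu\big).$$
The last bracket is an entire function of $yu$ that vanishes to order $K+1$. Hence $\partial_y\gamma_i=u(yu)^KE(u)$. Integrating (C.7) over $y$ and using (C.8) bounds the first two terms of (C.5).

*The velocity.* At $y=b$ we have $\gamma_i(u)=(1+b^2u)^{w_i}+O(u^{K+1})$ for all $s$, and $\partial_sw_i=\sigma_i$. So $\partial_s\gamma_i=\sigma_i\ell(u)\gamma_i(u)+u^{K+1}E(u)$. Now (C.6)–(C.8) bound the third term. $\bullet$

### E. The divergence along the path

We thin the configurations slightly as $s$ grows. Thinning dissipates relative entropy, and this dissipation will absorb the effect of $\Phi$.

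Let $\varepsilon=a^K$ and $v=v(s)=tb^{-2}e^{\delta(1-s)/2}$. Then $t\le v\le\min(1,Ct)$. Put
$$\nu_s=\Theta_vV_s,\qquad\rho_s=\Theta_v\big(Q_*e^{\varepsilon\langle\Lambda\rangle}\big),\qquad h=\log(\nu_s/\rho_s).$$
Both laws have full support.

The operator $\nabla_x\nu(N)=(N(x)+1)\,\nu(N+e_x)$ obeys the product rule for convolutions. It satisfies
$$\nabla_xe^{\langle\zeta\rangle}=\zeta(x)e^{\langle\zeta\rangle},\qquad0\le\nabla_x(1+qu_i)\le\frac{q\,r_i(x)}{1-q}(1+qu_i)\quad(0\le q<1).$$
Consequently
$$bcv\Lambda(x)\le\frac{\nabla_x\nu_s}{\nu_s}\le Cv\Lambda(x),\qquad\varepsilon v\Lambda(x)\le\frac{\nabla_x\rho_s}{\rho_s}\le Cv\Lambda(x). \tag{C.9}$$
In particular, $|\Delta_xh|\le C\log(1/a)$. Let $D$ denote relative entropy. By (C.5),
$$D(\nu_0\|\rho_0)\le(\nu_0-\rho_0)(h)\le CR .$$

The thinning kills each point at rate $\delta/2$. Let $\chi(y)=e^y-1-y$. Differentiating, and shifting $N$ by $e_x$ in the thinning terms, gives
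$$\frac d{ds}D(\nu_s\|\rho_s)=-\frac\delta2\sum_x(\nabla_x\nu_s)\big(\chi(-\Delta_xh)\big)+(\Theta_v\partial_sV_s)(h). \tag{C.10}$$
The differentiation is legitimate because the laws have Poisson tails and $h$ grows at most linearly.

For the first term, use $\chi(y)\ge\frac13\min(y^2,|y|)$ and (C.9). With $c_1=\delta bc/6$ and $N\sim\nu_s$, this term is at most
$$-c_1v\sum_x\Lambda(x)\,\mathbb E\min\big((\Delta_xh)^2,|\Delta_xh|\big).$$

By (C.5), the second term is within $CR$ of $(\Theta_v(\Phi V_s))(h)$. Write $N$ as a Poisson vector $\Pi$ of intensity $bcv\Lambda$ plus an independent vector. In each power $u_i^k$, let one factor act on $h$ and the others on the law of $\Pi$. We obtain
$$(\Theta_v(\Phi V_s))(h)=v\sum_x\Lambda(x)\,\mathbb E[\beta(x)\Delta_xh(N)],$$
where
$$\beta(x)=\sum_{k=1}^K\ell_k(bc)^{1-k}\sum_i\sigma_if_i(x)\,I_{k-1}\big(f_i^{\otimes(k-1)}\big).$$
Orthogonality and Theorem 1a) give
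$$v\sum_x\Lambda(x)\,\mathbb E\beta(x)^2=\sum_{k=1}^K\ell_k^2(bc)^{1-k}(k-1)!\,v^kF_k\le C\mathcal F. \tag{C.11}$$

Take $\kappa\le c_1/2$. The term $k=1$ of $\beta(x)$ is then at most $c_1/2$ in absolute value. By (C.4) and $\sum_if_i=1$, the sum of the other terms has $K$-th absolute moment at most $Ca^{K/2}$. Therefore
$$\mathbb E\big[|\beta(x)|\,\mathbf 1\{|\beta(x)|>c_1\}\big]\le Ca^{K/2}. \tag{C.12}$$

For all real $\beta$ and $y$,
$$\beta y-c_1\min(y^2,|y|)\le\frac{\beta^2}{4c_1}+|\beta y|\,\mathbf 1\{|\beta|>c_1\}.$$
Apply this with $y=\Delta_xh$. By (C.11) and (C.12), the derivative (C.10) is at most $C(\mathcal F+R)$. Hence
$$\mathcal D:=D(\nu_1\|\rho_1)\le C(\mathcal F+R). \tag{C.13}$$
Moreover, $\rho_1=Q\,e^{\varepsilon v(1)\langle\Lambda\rangle}$ and $\|\nu_1-P\|_W\le Ctna^{K/2}$.

### F. Return to the true laws

It remains to remove the auxiliary noise. Deleting a few points costs little relative entropy.

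**Lemma 3.** *Let $U'\le U$ be random count vectors, and let $\omega\in(0,1)$. Then*
$$D(U'\|Q)\le D(U\|Q)+\log(1/\omega)\,\mathbb E|U-U'|+2tn\omega/\delta ,$$
*where a random vector stands for its law. The same holds with $P$ in place of $Q$.*

*Proof:* We may assume $D(U\|Q)<\infty$, so that $U$ takes finitely many values. Put $\zeta=t\Lambda/\delta$ and $Y=U-U'$, and let $\pi$ be the Poisson law of intensity $\omega\zeta$. Iterating the inequality $\nabla_xQ\le\zeta(x)Q$ gives
$$Q(U)\le Q(U')\prod_x\frac{\zeta(x)^{Y(x)}}{Y(x)!}=Q(U')\,\pi(Y)\,\omega^{-|Y|}e^{\omega|\zeta|}.$$
The Shannon entropy of $(U',Y)$ is at least that of $U$. Taking logarithms and expectations therefore bounds $D((U',Y)\|Q\otimes\pi)$ by the claimed right side. That divergence is at least $D(U'\|Q)$. $\bullet$

Take $\omega=\sqrt\varepsilon=a^{K/2}$. Couple $N\sim\nu_1$ with $N'\sim P$ so that $\mathbb E|N-N'|\le Ctn\omega$.

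Let $\pi'=e^{\varepsilon v(1)\langle\Lambda\rangle}$. Split $N=U+Y$ according to the conditional law, under $Q\otimes\pi'$, of a pair given its sum. Then $D((U,Y)\|Q\otimes\pi')=\mathcal D$. So $D(U\|Q)\le\mathcal D$ and $D(Y\|\pi')\le\mathcal D$. The entropy inequality gives
$$\log(1/\omega)\,\mathbb E|Y|\le\mathcal D+\varepsilon v(1)|\Lambda|/\omega\le\mathcal D+Ctn\omega .$$

Let $U'$ be the coordinatewise minimum of $U$ and $N'$. Then $|U-U'|\le|N-N'|$ and $|N'-U'|\le|N-N'|+|Y|$. Apply Lemma 3 to $U'\le U$ with $Q$, and to $U'\le N'$ with $P$. This yields
$$D(U'\|P)+D(U'\|Q)\le2\mathcal D+CR .$$
By Jensen's inequality, the left side is at least $2B$. Together with (C.13), this proves Proposition 2, and with it Theorem 2a). $\bullet$
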